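# The existence problem for noetherian forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which proper factorization systems underlie a noetherian form. They are exactly those in which the subobjects of each object form a small meet-semilattice and the quotients form a small join-semilattice. No condition relating subobjects to quotients is needed. In particular, every proper factorization system on a locally presentable category, or on a fibre-small topological category over sets, underlies a noetherian form. We also determine when the fibres can be chosen finite. Finally, we prove a full embedding theorem: a small category has a noetherian form if and only if it is equivalent to a full subcategory of a variety of algebras that is closed under images, binary intersections and binary cointersections.

## 1. Introduction

A noetherian form equips each object of a category with a lattice that behaves like the lattice of subgroups of a group. Goswami and Janelidze [GJ] introduced the notion as a self-dual foundation for the homomorphism theorems of algebra, continuing a programme of Mac Lane [ML].

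Every noetherian form determines a proper factorization system $(\mathcal E,\mathcal M)$. Call a system **noetherian** if it arises in this way. The existence problem asks which systems are noetherian.

### Previous results

Semi-abelian categories and Grandis exact categories have noetherian forms [GJ]. So do algebraic categories, by van Niekerk [N], and toposes, by Janelidze and van Niekerk [JN]. The paper [JN] also characterizes the systems that underlie forms of a special kind, those with exact join decomposition. Janelidze [J] constructs such forms on categories of operadic expression trees with a strict initial object adjoined.

The strongest general results known to us are due to Dayaram, Janelidze and van Niekerk [DJN]. They show that a system is noetherian if and only if it admits a *transfer functor* to $\mathbf{Set}$. This is a conservative functor that preserves the two classes, pullbacks of two $\mathcal M$-morphisms and pushouts of two $\mathcal E$-morphisms, these diagrams being required to exist. They deduce that the fibres can always be taken modular.

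That criterion leaves the task of finding the functor. It is carried out in [DJN], by constructions adapted to each class, for many essentially algebraic and topological categories. These include topological spaces, for which the question had been open for several years.

### New results

Let $\operatorname{Sub}(X)$ be the poset of $\mathcal M$-subobjects of $X$. Let $\operatorname{Quot}(X)$ be the poset of $\mathcal E$-quotients, where $e\le e'$ means that $e'$ factors through $e$.

**Theorem A (existence).** *Let $(\mathcal E,\mathcal M)$ be a proper factorization system on a locally small category $\mathcal C$, and let $k$ be a field. The following are equivalent.*

- *(a) The system is noetherian.*
- *(b) For every $X$, the poset $\operatorname{Sub}(X)$ is small and has binary meets, and the poset $\operatorname{Quot}(X)$ is small and has binary joins.*
- *(c) There is a faithful conservative functor $T:\mathcal C\to\mathbf{Vect}_k$ such that the subspace lattices of the spaces $TX$ constitute a noetherian form with system $(\mathcal E,\mathcal M)$.*

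The necessity of (b) is known; see [N, Lemma 2.8] and [DJN, Lemma 2.3]. Its sufficiency is new, and solves the existence problem.

Write $Y\prec X$ if there is a noninvertible $\mathcal M$-morphism $Y\to X$ or a noninvertible $\mathcal E$-morphism $X\to Y$.

**Theorem B (finite fibres).** *A proper factorization system underlies a noetherian form with finite fibres if and only if the following two conditions hold:*

- *every $\operatorname{Sub}(X)$ is finite with binary meets, and every $\operatorname{Quot}(X)$ is finite with binary joins;*
- *there is no infinite sequence $X_0\succ X_1\succ X_2\succ\cdots$.*

By a variety we mean a one-sorted finitary variety, with empty algebras allowed. Call a full, isomorphism-closed subcategory $\mathcal D$ of a variety **closed** if:

1. the image of every homomorphism between members of $\mathcal D$ is in $\mathcal D$;
2. if $X$ and its subalgebras $A,B$ are in $\mathcal D$, then so is $A\cap B$;
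3. if $X$ and its quotients $X/\alpha$, $X/\beta$ are in $\mathcal D$, then so is $X/(\alpha\vee\beta)$.

**Theorem C (full embedding).**

- *(i) A proper factorization system on a small category $\mathcal C$ is noetherian if and only if $\mathcal C$ is equivalent to a closed subcategory of a variety, with $\mathcal E$ and $\mathcal M$ corresponding to the surjective and the injective homomorphisms.*
- *(ii) Such an equivalence also exists if $\mathcal C$ is locally presentable and $\mathcal M$ is closed under $\lambda$-filtered colimits in the arrow category for some regular cardinal $\lambda$. This includes the (strong epi, mono) system of every locally presentable category.*

*In both cases the variety can be taken to be that of the actions of a monoid, or that of commutative unital rings equipped with a family of endomorphisms.*

Part (i) is a converse to van Niekerk's theorem that varieties have noetherian forms.

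### Method

We construct a functor to sets by adjoining formal solutions to lifting problems along $\mathcal E$-morphisms. Orthogonality ensures that the new elements never interfere with $\mathcal M$-subobjects. For Theorems A and B, the elements over $X$ are described using only iterated subquotients of $X$. This keeps the values small when $\mathcal C$ is large, even if it has no generators.

The passage from such a functor to a form (Lemma 2) is a case of the transfer theorem [DJN, Theorem 3.8], and we include its short proof. The proof of Theorem C uses the cell attachments of Quillen's small object argument. It obtains fullness from natural endomorphisms, an idea from the embedding theorems of Mitchell and of Barr [B].

## 2. Preliminaries

We fix a Grothendieck universe and use the axiom of choice. A set is *small* if it is in bijection with a member of the universe. Categories are locally small, and their sets of objects may be large. A functor with small sets as values is regarded, up to isomorphism, as a functor to $\mathbf{Set}$. For such a functor $P$ we write $fx$ for $P(f)(x)$.

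### Factorization systems

A *proper factorization system* consists of a class $\mathcal E$ of epimorphisms and a class $\mathcal M$ of monomorphisms. Both contain the isomorphisms and are closed under composition. Every morphism factors as $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Whenever $mg=he$ with $e\in\mathcal E$ and $m\in\mathcal M$, there is a diagonal $d$ with $de=g$ and $md=h$.

Factorizations are unique up to unique isomorphism. We use two standard consequences of the definition.

- **(F1)** If $gf\in\mathcal M$, then $f\in\mathcal M$. In particular, split monomorphisms lie in $\mathcal M$.
- **(F2)** Let $f=me$ be a factorization. Then $f$ factors through a given $\mathcal M$-subobject of its codomain if and only if $m$ does. It factors through a given $\mathcal E$-quotient of its domain if and only if $e$ does.

By (F2), a morphism factors through a meet $m_1\wedge m_2$ exactly when it factors through both $m_1$ and $m_2$. Thus meets in $\operatorname{Sub}(X)$ are pullbacks. Dually, a join $r:X\to W$ of two quotients $e_i:X\to Q_i$ gives a pushout

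$$r=r_1e_1=r_2e_2,\qquad r_i:Q_i\to W. \tag{1}$$

### Noetherian forms

We use the presentation in [DJN, §2]. Suppose given a small bounded lattice $F(X)$ for each object $X$. Suppose also given, functorially in $f:X\to Y$, a monotone map $f_*:F(X)\to F(Y)$ with a right adjoint $f^*$. Put

$$\operatorname{Im}f=f_*\top,\qquad \operatorname{Ker}f=f^*\bot .$$

Elements of the form $\operatorname{Im}f$ are *conormal*, and those of the form $\operatorname{Ker}f$ are *normal*.

A morphism $m$ is an *embedding* if every $g$ with the same codomain and $\operatorname{Im}g\le\operatorname{Im}m$ factors uniquely through $m$. A morphism $e$ is a *quotient* if every $g$ with the same domain and $\operatorname{Ker}e\le\operatorname{Ker}g$ factors uniquely through $e$.

These data are a **noetherian form**, with *fibres* $F(X)$, if the following hold.

- **(N1)** $f^*f_*L=L\vee\operatorname{Ker}f$ and $f_*f^*N=N\wedge\operatorname{Im}f$.
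- **(N2)** Every $f$ factors as $me$, where $e$ is a quotient with $\operatorname{Ker}e=\operatorname{Ker}f$ and $m$ is an embedding with $\operatorname{Im}m=\operatorname{Im}f$.
- **(N3)** Binary meets of conormal elements are conormal, and binary joins of normal elements are normal.

The quotients and embeddings then form a proper factorization system. Embeddings have kernel $\bot$, and quotients have image $\top$ [DJN, Lemma 2.1].

**Lemma 1.** *A noetherian system satisfies condition (b) of Theorem A.*

*Proof.* The map $m\mapsto\operatorname{Im}m$ is an order embedding of $\operatorname{Sub}(X)$ into $F(X)$, by the universal property of embeddings. By (N2), its range is the set of conormal elements. This set is small, and it is closed under binary meets by (N3). The argument for $\operatorname{Quot}(X)$ is dual. ∎

## 3. Realizations

In Sections 3 and 4, assume that $(\mathcal E,\mathcal M)$ satisfies condition (b) of Theorem A.

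**Definition.** A functor $P:\mathcal C\to\mathbf{Set}$ is a **realization** if it has the following properties.

- **(R1)** It sends $\mathcal M$-morphisms to injections, and $\operatorname{im}P(m_1\wedge m_2)=\operatorname{im}Pm_1\cap\operatorname{im}Pm_2$.
- **(R2)** For every pushout (1), the map $PX\to PQ_1\times_{PW}PQ_2$ is surjective.
- **(R3)** It is conservative, that is, it reflects isomorphisms.

Taking $e_1=e_2$ in (R2) shows that $P$ sends $\mathcal E$-morphisms to surjections. Applying (R2) to the pair $(e_1x,e_2x')$ gives

$$rx=rx'\quad\Longrightarrow\quad \text{there is } z\in PX \text{ with } e_1x=e_1z \text{ and } e_2z=e_2x'. \tag{2}$$

**Lemma 2.** *Let $P$ be a realization, and let $TX$ be the $k$-vector space with basis $PX$. The subspace lattices of the spaces $TX$, with direct and inverse images along the maps $Tf$, constitute a noetherian form with system $(\mathcal E,\mathcal M)$.*

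*Proof.* Axiom (N1) holds for all linear maps. The functor $T$ is conservative, sends $\mathcal M$ to injections, and sends $\mathcal E$ to surjections. So for an $(\mathcal E,\mathcal M)$-factorization $f=me$ we have

$$\operatorname{Im}f=\operatorname{Im}m,\qquad \operatorname{Ker}f=\operatorname{Ker}e. \tag{3}$$

The space $\operatorname{Im}m$ is spanned by the basis vectors in $\operatorname{im}Pm$. In (1), the space $\operatorname{Ker}r$ is spanned by the differences $x-x'$ with $rx=rx'$. By (2), such a difference equals $(x-z)+(z-x')\in\operatorname{Ker}e_1+\operatorname{Ker}e_2$. Together with (R1), this gives

$$\operatorname{Im}(m_1\wedge m_2)=\operatorname{Im}m_1\cap\operatorname{Im}m_2,\qquad
\operatorname{Ker}(e_1\vee e_2)=\operatorname{Ker}e_1+\operatorname{Ker}e_2. \tag{4}$$

Equations (3) and (4) prove (N3).

Let $m\in\mathcal M$, suppose $\operatorname{Im}g\le\operatorname{Im}m$, and factor $g=m'e'$. By (3) and (4), the subobjects $m\wedge m'$ and $m'$ have the same image. The comparison morphism between them therefore becomes invertible under $T$, and so is invertible. Hence $g$ factors through $m$, uniquely because $m$ is monic. Thus $m$ is an embedding.

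Similarly, let $e\in\mathcal E$, suppose $\operatorname{Ker}e\le\operatorname{Ker}g$, and factor $g=m'e'$. Then $e'$ and $e\vee e'$ have the same kernel, so the comparison between them is invertible. Hence $g$ factors uniquely through $e$, and $e$ is a quotient. With (3), this proves (N2).

Finally, if $f=me$ is an embedding, then $f$ and $m$ have the same universal property. So $e$ is invertible and $f\in\mathcal M$. Dually, every quotient lies in $\mathcal E$. ∎

## 4. Construction of a realization

### 4.1. Closed cosieves

A *cosieve* on $A$ is a set $S$ of morphisms with domain $A$ that is closed under postcomposition. Equivalently, it is a subfunctor of $\mathcal C(A,-)$. Call $S$ **proper** if $1_A\notin S$. Call it **closed** if

$$jg\in S \text{ and } j\in\mathcal M\quad\Longrightarrow\quad g\in S.$$

A proper closed cosieve contains no $\mathcal M$-morphism. Unions of closed cosieves are closed.

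For $e:A\to Q$ in $\mathcal E$, let $\langle e\rangle$ be the cosieve of all composites $he$. It is closed by the diagonal property. It is proper unless $e$ is invertible, since an epimorphism with a left inverse is invertible.

A *family* on $S$ with values in a functor $P$ is a natural transformation $s:S\to P$. Thus $s(g)\in P(\operatorname{cod}g)$ and $s(hg)=h\,s(g)$. For $e:A\to B$, put

$$S/e=\{g: ge\in S\},\qquad (s/e)(g)=s(ge).$$

If $S$ is closed, then $S/e$ is a closed cosieve on $B$, and $s/e$ is a family on it. The cosieve $S/e$ is proper exactly when $e\notin S$.

**Lemma 3.** *Let $P:\mathcal C\to\mathbf{Set}$ be any functor. Given a pushout (1) and elements $y_i\in PQ_i$ with $r_1y_1=r_2y_2$, the rule $s(he_i)=hy_i$ defines a family on $\langle e_1\rangle\cup\langle e_2\rangle$.*

*Proof.* The rule is well defined on each $\langle e_i\rangle$ because $e_i$ is epic. If $h_1e_1=h_2e_2$, the pushout gives $h$ with $h_i=hr_i$. Then $h_1y_1=hr_1y_1=hr_2y_2=h_2y_2$. Naturality is immediate. ∎

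If $e_1$ or $e_2$ is invertible, this cosieve contains $1_X$, and $x=s(1_X)$ satisfies $e_ix=y_i$ for both $i$. So (R2) needs checking only when both $e_i$ are noninvertible.

### 4.2. The functor

Choose a representative of each subobject, representing the largest subobject of $X$ by $1_X$. Every morphism then has exactly one factorization $me$ with $e\in\mathcal E$ and $m$ a chosen representative. Call this its *chosen factorization*.

Regard $\mathcal E$ as a subcategory containing all objects. Fix a functor $U:\mathcal E\to\mathbf{Set}$ of *labels*, all of whose values have at least two elements. The constant functor $\{0,1\}$ suffices for everything except faithfulness.

We define functors $P_0\subseteq P_1\subseteq\cdots$, starting with $P_0=\varnothing$. Given $P_n$, let $P_{n+1}(X)$ be the set of quadruples $(m,u,S,s)$ in which

- $m:A\to X$ is a chosen representative of a subobject;
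- $u\in UA$;
- $S$ is a proper closed cosieve on $A$;
- $s$ is a family on $S$ with values in $P_n$.

We identify a family with its graph, so a quadruple does not record $n$. We call $m$ the *support* of the quadruple. For $f:X\to Y$, define

$$
f(m,u,S,s)=
\begin{cases}
s(fm) & \text{if } fm\in S,\\[2pt]
(m',\,eu,\,S/e,\,s/e) & \text{if } fm\notin S,
\end{cases}
\tag{5}
$$

where $fm=m'e$ is the chosen factorization. Informally, the quadruple is an element of $A$ whose images along the members of $S$ are prescribed by $s$.

**Lemma 4.** *Formula (5) makes $P_{n+1}$ a functor with small values that contains $P_n$ as a subfunctor.*

*Proof.* We use induction on $n$. For $n\ge1$, a family with values in $P_{n-1}$ is also a family with values in $P_n$. Hence $P_n(X)\subseteq P_{n+1}(X)$, and this inclusion is trivial for $n=0$.

The first line of (5) therefore gives an element of $P_{n+1}(Y)$. In the second line, $m'e\notin S$ implies $e\notin S$, so $S/e$ is proper and the result again lies in $P_{n+1}(Y)$. On $P_n$, formula (5) agrees with the action already defined, since that action is given by the same formula.

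Let $x=(m,u,S,s)$. Since $m\notin S$ and the chosen factorization of $m$ is $m1_A$, we have $1_Xx=x$. For $f:X\to Y$ and $g:Y\to Z$, we check $g(fx)=(gf)x$ in three cases.

1. If $fm\in S$, then $gfm\in S$, and $g(fx)=g\,s(fm)=s(gfm)=(gf)x$.
2. If $fm=m'e\notin S$ and $gfm\in S$, then $gm'\in S/e$. So $g(fx)=(s/e)(gm')=s(gfm)=(gf)x$.
3. If $gfm\notin S$, then $fm=m'e\notin S$ and $gm'\notin S/e$. Let $gm'=m''e'$ be the chosen factorization. The chosen factorization of $gfm$ is then $m''(e'e)$. Both sides equal $(m'',\,(e'e)u,\,S/(e'e),\,s/(e'e))$.

It remains to bound the size. Choose a representative $q:A\to Q$ of each quotient of $A$. Every morphism $g$ out of $A$ has the form $jq$, with $q$ such a representative and $j\in\mathcal M$. For a closed cosieve $S$, we have $g\in S$ if and only if $q\in S$, and in that case $s(g)=j\,s(q)$.

So $(S,s)$ is determined by recording, for each $q$, either the value $s(q)$ or a symbol $*$ meaning $q\notin S$. An invertible $q$ never lies in a proper cosieve. We obtain an injection

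$$
P_{n+1}(X)\hookrightarrow
\coprod_{(A\to X)\in\operatorname{Sub}(X)}
\Bigl(UA\times\prod_{\substack{(A\to Q)\in\operatorname{Quot}(A)\\ \text{noninvertible}}}\bigl(P_n(Q)\sqcup\{*\}\bigr)\Bigr).
\tag{6}
$$

The right side is small, by condition (b) and the induction hypothesis. ∎

Put $P=\bigcup_nP_n$. This functor has small values, and its action is given by (5).

**Proposition 5.** *The functor $P$ is a realization.*

*Proof.* **(R1).** Let $j:X\to Y$ be in $\mathcal M$, and let $x=(m,u,S,s)\in PX$. Then $jm\in\mathcal M$, so $jm\notin S$. In the chosen factorization $jm=m'i$, the morphism $i$ is invertible. Thus

$$jx=(m',\,iu,\,S/i,\,s/i).$$

By (F1) and monicity of $j$, the assignment $m\mapsto m'$ is a bijection from $\operatorname{Sub}(X)$ onto the subobjects of $Y$ below $j$. For fixed $m$, transport along the isomorphism $i$ is a bijection on the triples $(u,S,s)$. Hence $Pj$ is injective, and

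$$\operatorname{im}Pj=\{y\in PY:\text{the support of } y \text{ is}\le j\}. \tag{7}$$

A support lies below $m_1\wedge m_2$ exactly when it lies below both $m_1$ and $m_2$. This proves (R1).

**(R2).** Let $e_1,e_2$ in (1) be noninvertible, and suppose $r_1y_1=r_2y_2$. Choose $n$ with $y_i\in P_n(Q_i)$ for both $i$. Lemma 3 gives a family $s$ with values in $P_n$ on the proper closed cosieve $S=\langle e_1\rangle\cup\langle e_2\rangle$. For every $u\in UX$, the element

$$x_u=(1_X,u,S,s)\in P_{n+1}(X)$$

satisfies $e_ix_u=s(e_i)=y_i$.

**(R3).** Each $PY$ contains elements $(1_Y,u,\varnothing,\varnothing)$. So by (7), if $j\in\mathcal M$ and $Pj$ is surjective, then $j$ is invertible.

Now let $e:X\to Q$ in $\mathcal E$ be noninvertible, and pick $y\in PQ$. Apply the construction for (R2) with $e_1=e_2=e$ and $y_1=y_2=y$. Two different labels give two different preimages of $y$. So $Pe$ is not injective.

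Finally, if $f=me$ and $Pf$ is bijective, then $Pm$ is surjective and $Pe$ is injective. Hence $m$ and $e$ are invertible. ∎

### 4.3. Proof of Theorem A

The implication (c)⇒(a) is trivial, and (a)⇒(b) is Lemma 1. Assume (b). Proposition 5 and Lemma 2 give all of (c) except faithfulness, which we obtain by a suitable choice of labels.

Fix a skeleton of $\mathcal C$. Let $VA$ be the set of $\mathcal E$-morphisms from $A$ to objects of the skeleton. This set is nonempty. It is small because $\operatorname{Quot}(A)$ is small and $\mathcal C$ is locally small. Let $UA$ be the power set of $VA$, and for $e:A\to B$ in $\mathcal E$ put

$$eu=\{q\in VB: qe\in u\}.$$

This defines a functor of labels.

Suppose $f,f':X\to Y$ satisfy $Pf=Pf'$, and let $f=me$ and $f'=m'e'$ be the chosen factorizations. Applying both maps to $(1_X,u,\varnothing,\varnothing)$ gives $m=m'$ and $eu=e'u$ for all $u$. Take an isomorphism $q\in V(\operatorname{dom}m)$ and put $u=\{qe\}$. Then $q\in eu=e'u$, so $qe'=qe$. Hence $e=e'$ and $f=f'$. Thus $P$, and therefore $T$, is faithful. ∎

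## 5. Finite fibres

*Proof of Theorem B.* Suppose the system underlies a form with finite fibres. The proof of Lemma 1 gives the first condition.

Let $m:Y\to X$ be a noninvertible embedding. Since $\operatorname{Ker}m=\bot$, axiom (N1) makes $m_*$ injective. Its values lie below $\operatorname{Im}m$, which differs from $\top=\operatorname{Im}1_X$. Hence $|F(Y)|<|F(X)|$. The dual argument applies to a noninvertible quotient $X\to Y$. So $Y\prec X$ implies $|F(Y)|<|F(X)|$, which gives the second condition.

Conversely, assume both conditions, and construct $P$ with the constant labels $\{0,1\}$. The injection (6) remains valid, with the same proof, when both $P_{n+1}$ and $P_n$ are replaced by $P$. Its coproduct and products are now finite.

Therefore, if $PX$ is infinite, then $PQ$ is infinite for some noninvertible quotient $A\to Q$ of some subobject $A$ of $X$. Here $Q\prec A$, and either $A=X$ or $A\prec X$. Repeating the argument at $Q$ produces an infinite descending sequence, a contradiction. So every $PX$ is finite, and Lemma 2 with $k=\mathbb F_2$ gives a form with finite fibres. ∎

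**Example.** The second condition is needed even for finite categories. Take the poset with four elements $a,b,c,d$ in which $a$ and $c$ each lie below $b$ and $d$. Besides the identities, put $a\to b$ and $c\to d$ in $\mathcal E$, and put $c\to b$ and $a\to d$ in $\mathcal M$.

No two nonidentity arrows are composable, and there is no commutative square from a nonidentity $\mathcal E$-arrow to a nonidentity $\mathcal M$-arrow. So this is a proper factorization system. Its subobject and quotient posets are chains with at most two elements, so it is noetherian by Theorem A. However, $a\succ b\succ c\succ d\succ a$. Every noetherian form inducing this system therefore has infinite fibres.

## 6. The full embedding theorem

On a closed subcategory of a variety, the surjective and the injective homomorphisms form a proper factorization system. Indeed, images give the factorizations, and fullness gives the diagonals. The other two closure properties give condition (b) of Theorem A. This proves the "if" direction of Theorem C(i).

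For the rest of the section, assume one of the following.

- **Case (i).** The category $\mathcal C$ is small and the system is noetherian.
- **Case (ii).** The hypotheses of Theorem C(ii) hold.

Condition (b) of Theorem A holds in both cases. In case (i) this is Lemma 1. In case (ii) it holds because locally presentable categories are complete, cocomplete, well-powered and co-well-powered [AR, Chapter 1].

A locally $\lambda$-presentable category has (strong epi, mono) factorizations, and its monomorphisms are closed under $\lambda$-filtered colimits [AR, Chapter 1]. This justifies the last sentence of Theorem C(ii).

### 6.1. A small dense subcategory

In case (i), put $\mathcal A=\mathcal C$.

In case (ii), let $I:\mathcal C^{\to}\to\mathcal C$ send a morphism to the middle object of its factorization. The left class of a factorization system is closed under colimits in $\mathcal C^\to$. Together with the hypothesis on $\mathcal M$, this shows that $I$ preserves $\lambda$-filtered colimits.

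By the uniformization theorem [AR, Theorem 2.19], there are arbitrarily large regular cardinals $\mu$ for which $I$ preserves $\mu$-filtered colimits and $\mu$-presentable objects. Choose one for which $\mathcal C$ is locally $\mu$-presentable. Let $\mathcal A$ be a small full subcategory representing the $\mu$-presentable objects. Then:

> **(∗)** Every span $Q_1\leftarrow X\to Q_2$ of $\mathcal E$-morphisms is a $\mu$-filtered colimit of spans of $\mathcal E$-morphisms in $\mathcal A$.

To see this, recall that the categories of arrows and of spans in $\mathcal C$ are locally $\mu$-presentable, and that their $\mu$-presentable objects are those with $\mu$-presentable vertices. Write the given span as a $\mu$-filtered colimit of spans in $\mathcal A$, and replace each leg by its $\mathcal E$-part. The new vertices are $\mu$-presentable by the choice of $\mu$. The colimit is unchanged, because $I$ preserves $\mu$-filtered colimits and the legs of the given span lie in $\mathcal E$.

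In both cases $\mathcal A$ is *dense*, which means the following. Suppose that to each $a:A\to X$ with $A\in\mathcal A$ we assign $\beta(a):A\to Y$, with $\beta(ah)=\beta(a)h$ for all $h$ in $\mathcal A$. Then there is a unique $f:X\to Y$ with $\beta(a)=fa$ for all $a$.

### 6.2. A freely generated functor

We build functors $R_0\subseteq R_1\subseteq\cdots$ from $\mathcal C$ to $\mathbf{Set}$, starting with $R_0=\varnothing$. A **cell of level $n$** is a tuple $c=(n,A,S,s,\varepsilon)$ in which

- $A\in\mathcal A$ and $\varepsilon\in\{0,1\}$;
- $S$ is either empty or of the form $\langle e_1\rangle\cup\langle e_2\rangle$, where the $e_i:A\to Q_i$ are noninvertible $\mathcal E$-morphisms in $\mathcal A$, possibly equal;
- $s:S\to R_n$ is a family.

The cosieve $S$ is proper and closed. The cells of level $n$ form a small set, since $s$ is determined by at most two values. Changing $\varepsilon$ gives the *twin* of a cell.

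Define $R_{n+1}$ as the pushout of functors

$$\coprod_c\mathcal C(A_c,-)\ \longleftarrow\ \coprod_cS_c\ \longrightarrow\ R_n,$$

where $c$ ranges over the cells of level $n$. Put $R=\bigcup_nR_n$.

Explicitly, the elements of $RX$ are the pairs $(c,g)$, where $c$ is a cell and $g:A_c\to X$ is not in $S_c$. Morphisms act by

$$
f(c,g)=\begin{cases}s_c(fg)&\text{if } fg\in S_c,\\ (c,fg)&\text{otherwise.}\end{cases}
$$

Write $x_c=(c,1_{A_c})$. Then $gx_c=s_c(g)$ for $g\in S_c$, and $gx_c=(c,g)$ for all other $g$.

**Lemma 6.** *The functor $R$ satisfies (R1) and (R2).*

*Proof.* For $j\in\mathcal M$, closedness of $S_c$ gives $j(c,g)=(c,jg)$. So $Rj$ is injective. Its image consists of the pairs $(c,g')$ in which $g'$ factors through $j$. Since meets of subobjects are pullbacks, (R1) follows.

Consider (R2) for a span in $\mathcal A$ with noninvertible legs. Compatible elements $y_1,y_2$ lie in some $R_n$. By Lemma 3 they define a cell $c$ of level $n$, and $e_ix_c=y_i$. Thus (R2) holds for all spans in $\mathcal A$. This finishes case (i).

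In case (ii), we first show that $R$ preserves $\mu$-filtered colimits. In the notation of (1), we have $\langle e_1\rangle\cap\langle e_2\rangle=\langle r\rangle$. So each nonempty $S_c$ is the pushout of

$$\mathcal C(Q_1,-)\longleftarrow\mathcal C(W,-)\longrightarrow\mathcal C(Q_2,-).$$

The object $W$ is $\mu$-presentable, being a pushout of $\mu$-presentable objects. Hence $R$ is obtained by small colimits from functors represented by $\mu$-presentable objects, and so it preserves $\mu$-filtered colimits.

By (∗), the map in (R2) for an arbitrary span is now a $\mu$-filtered colimit of the corresponding maps for spans in $\mathcal A$. Here we use that pushouts commute with colimits in $\mathcal C$, and that pullbacks commute with filtered colimits in $\mathbf{Set}$. A colimit of surjections is surjective, which proves (R2). ∎

### 6.3. Endomorphisms

Let $\Lambda$ be the monoid of natural endomorphisms of $R$. It is small, because an endomorphism is determined by its values on the elements $x_c$. For $A\in\mathcal A$, put

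$$c_A=(0,A,\varnothing,\varnothing,0),\qquad x_A=x_{c_A}.$$

**Lemma 7.** *Let $A\in\mathcal A$.*

1. *For every $z\in RA$ there is $\theta\in\Lambda$ with $\theta x_A=z$.*
2. *If $y\in RY$ is fixed by every $\theta\in\Lambda$ that fixes $x_A$, then $y=gx_A$ for a unique $g:A\to Y$.*

*Proof.* We first show that every natural transformation $\theta:R_n\to R$ extends to $R$. Let $c=(n,A',S,s,\varepsilon)$ be a cell. The cosieve $S$ has at most two generators, so the family $\theta s$ takes values in some $R_l$. Send $x_c$ to $x_{c'}$, where $c'=(l,A',S,\theta s,0)$. By the pushout property, these choices extend $\theta$ to $R_{n+1}$. Continuing through all levels extends it to $R$.

(1) Since $R_0=\varnothing$, every cell of level $0$ has an empty cosieve. So $R_1$ is the coproduct of the representable functors generated by the elements $x_c$ of level $0$. Send $x_A$ to $z$, fix the other generators, and extend.

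(2) Let $y=(c,g)$, where $c$ has level $n$, and suppose $c\ne c_A$. Let $\bar c$ be the twin of $c$. Define $R_{n+1}\to R$ to be the inclusion on $R_n$, to send $x_c$ to $x_{\bar c}$, and to fix the generators of all other cells of level $n$. This is well defined because twins have the same family.

An extension $\theta\in\Lambda$ fixes $x_A$ and sends $y$ to $(\bar c,g)\ne y$, contrary to the hypothesis. So $c=c_A$ and $y=gx_A$. The morphism $g$ is unique because $gx_A=(c_A,g)$. ∎

The monoid $\Lambda$ acts on each $RX$, and each $Rf$ is equivariant.

**Proposition 8.** *The resulting functor $\mathcal C\to\Lambda\text{-}\mathbf{Set}$ is full and faithful.*

*Proof.* Let $\alpha:RX\to RY$ be equivariant, and let $a:A\to X$ with $A\in\mathcal A$. Any $\theta$ that fixes $x_A$ also fixes $ax_A$, and hence fixes $\alpha(ax_A)$. By Lemma 7(2), there is a unique $\beta(a):A\to Y$ with

$$\alpha(ax_A)=\beta(a)x_A.$$

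Given $z\in RA$, apply to this equation an endomorphism that sends $x_A$ to $z$, as provided by Lemma 7(1). We get

$$\alpha(az)=\beta(a)z\qquad\text{for all }z\in RA. \tag{8}$$

For $h:B\to A$ in $\mathcal A$, take $z=hx_B$. Then (8) gives $\beta(ah)x_B=\beta(a)hx_B$, so $\beta(ah)=\beta(a)h$. By density, there is $f:X\to Y$ with $\beta(a)=fa$ for all $a$. Every element $(c,a)$ of $RX$ equals $ax_c$, so (8) gives $\alpha=Rf$.

If $Rf=Rf'$, then $fax_A=f'ax_A$, and hence $fa=f'a$, for all $a$. Density gives $f=f'$. ∎

### 6.4. Proof of Theorem C

**Monoid actions.** The functor of Proposition 8 is full and faithful, so it is conservative. It sends $\mathcal E$ to surjections and $\mathcal M$ to injections, so its essential image is closed under images.

If $f=me$ and $Rf$ is injective, then $Re$ is bijective, so $e$ is invertible and $f\in\mathcal M$. Likewise, if $Rf$ is surjective, then $f\in\mathcal E$. Thus all injections and surjections in the essential image come from $\mathcal M$ and $\mathcal E$.

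Closure under intersections now follows from (R1). By (2), the kernel congruence of $Rr$ is the join of those of $Re_1$ and $Re_2$. This is the third closure property.

**Rings.** Let $HX=\mathbb Z[t_x:x\in RX]$, and let $Hf$ send $t_x$ to $t_{fx}$. Equip $HX$ with the ring endomorphisms

$$t_x\mapsto t_{\theta x}\quad(\theta\in\Lambda),\qquad \psi:t_x\mapsto t_x^2,\qquad \sigma:t_x\mapsto t_x+1.$$

They commute with every $Hf$. So $H$ is a faithful functor to the variety of commutative unital rings with endomorphisms indexed by $\Lambda\sqcup\{\psi,\sigma\}$.

We claim that a polynomial $p$ with $\psi p=p^2$ and $\sigma p=p+1$ is a variable. The second equation gives $p\neq0$. Order the monomials in the variables of $p$ lexicographically. Suppose $p$ has at least two terms, and let $av$ and $bw$ be the two largest, with monomials $v>w$. Then $vw$ has coefficient $2ab\ne0$ in $p^2$. But $vw$ lies strictly between $v^2$ and $w^2$, which are the two largest monomials of $\psi p$. This contradicts $\psi p=p^2$.

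So $p=av$, and $a=a^2$ gives $a=1$. Setting all variables equal to $1$ in $\sigma p=p+1$ gives $2^{\deg v}=2$. This proves the claim.

Consequently, every homomorphism $HX\to HY$ in the variety sends variables to variables. The induced map $RX\to RY$ is $\Lambda$-equivariant, so it equals some $Rf$ by Proposition 8. Thus $H$ is full.

The functor $H$ sends $\mathcal M$ to injections and $\mathcal E$ to surjections. It preserves intersections by (R1). The kernel of $Hr$ is generated by the differences $t_x-t_{x'}$ with $rx=rx'$, so by (2) it is the sum of the kernels of $He_1$ and $He_2$. The argument used for monoid actions now shows that the essential image of $H$ is closed and that the two classes correspond as required. ∎

## 7. Consequences

**Corollary 9.** *Let $\mathcal C$ be well-powered and co-well-powered, with pullbacks and pushouts. Then every proper factorization system on $\mathcal C$ is noetherian. In particular, every complete, cocomplete, well-powered and co-well-powered category has a noetherian form.*

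*Proof.* The class $\mathcal M$ is stable under pullback and $\mathcal E$ is stable under pushout, so condition (b) of Theorem A holds. A complete well-powered category has the proper factorization system (extremal epi, mono) [AHS, §14]. ∎

This covers all locally presentable categories, and hence all essentially algebraic ones. It also covers all fibre-small topological categories over $\mathbf{Set}$ [AHS, §21]. Examples of the corollary include posets, Banach spaces with linear contractions, uniform spaces, Hausdorff spaces and topological groups, each with any of its proper factorization systems.

**Corollary 10.** *The (regular epi, mono) system of a well-powered regular category is noetherian if and only if every two regular epimorphisms with a common domain have a pushout.*

*Proof.* Subobjects have binary meets. Kernel pairs embed $\operatorname{Quot}(X)$ in the small set $\operatorname{Sub}(X\times X)$. The only remaining requirement in Theorem A(b) is the existence of joins of quotients, and these are the stated pushouts. ∎

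We can also say exactly when the initial object adjoined in [J] is needed for existence. Let $\mathcal C_L$ be the category of expression trees and prefix–suffix matchings over a ranked set $L$, as defined there.

**Corollary 11.** *The category $\mathcal C_L$ has a noetherian form if and only if every label has arity at most one.*

*Proof.* Suppose all arities are at most one, and use the system of prunings and subtree occurrences. The subtrees of a tree form a finite chain, and its prunings form a finite lattice [J, §3.2]. So Theorem A applies.

Suppose instead that a label $\phi$ has arity at least two. Two empty leaves of $\phi(1,\dots,1)$ give two morphisms from the terminal object. They are split monomorphisms, so by (F1) they lie in $\mathcal M$ for every proper factorization system. No morphism factors through both, since it would have to select two different leaves. These subobjects have no meet, and Lemma 1 excludes a noetherian form. ∎

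**Scope.** Theorem A shows that the existence of a noetherian form imposes no compatibility between subobjects and quotients beyond the factorization system itself. A particular form can carry much more information, such as which sequences are exact. The forms built in Section 4 have no exact sequences, because each $PX$ is nonempty and basis vectors are sent to basis vectors. Our theorems therefore settle existence, but they do not replace the results of [JN] and [J] on forms with further properties such as exact join decomposition.
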